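\documentclass[11pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}
\titleformat*{\section}{\large\bfseries}
\titleformat*{\subsection}{\normalsize\bfseries}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheoremstyle{smallcaps}{}{}{\itshape}{}{\scshape}{.}{ }{}
\theoremstyle{smallcaps}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}

\title{\textbf{Economic Warehouse Lot Scheduling: \\
A Simple Approximation Scheme via Interval Doubling}}
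\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent In the economic warehouse lot scheduling problem, $n$ commodities share a warehouse of limited capacity and must be replenished at minimum long-run average cost. Segev (2026) showed that the best dynamic policy can be approximated within factor $1+\eps$ in $O(|\cI|^{O(n)} \cdot 2^{O(n^6/\eps^5)})$ time, where $|\cI|$ is the input length. His proof classifies the commodities by their ordering frequencies in an unknown near-optimal policy, guesses this classification, and runs an approximate dynamic program over the classes.

\medskip \noindent We give a short, self-contained proof of this theorem that involves no guessing and no classes. Each commodity receives a power-of-two time grid, read directly from the input. Policies on these grids are walks through a small set of states, and the cheapest walk is found exactly by one recurrence that doubles the length of a time interval. The running time improves to $|\cI|^{O(1)} \cdot (2n/\eps)^{O(n)}$, so the scheme is fully polynomial for every fixed number of commodities.
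\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to give an elementary account of why near-optimal dynamic policies for economic warehouse lot scheduling can be computed, and written down compactly, when there are few commodities. The problem asks how several products with steady demand should be replenished when they compete for the same storage space. Its difficulty comes from timing. Space released as one commodity is consumed can be lent to another, so a good policy may have to stagger its orders and keep changing their sizes. Moreover, one commodity may be ordered exponentially many times between two successive orders of another, in which case even a single cycle is too long to list.

Section~\ref{subsec:model} defines the model. Section~\ref{subsec:known} reviews earlier work, in particular the approximation scheme of \citet{Segev26a}. Section~\ref{subsec:contributions} states our result and separates the new ingredients of its proof from the borrowed ones.

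\subsection{Model formulation} \label{subsec:model}

\paragraph{Policies and their costs.} An instance consists of positive rationals $K_i$, $H_i$, $\gamma_i$ for each commodity $i \in [n] = \{1,\ldots,n\}$, and a positive rational capacity $\cV$. We write $|\cI|$ for the length of its binary encoding. Every commodity is consumed at unit rate over $[0,\infty)$. A policy $\cP_i$ for commodity $i$ specifies order times $0 = \tau_0 < \tau_1 < \cdots$ that tend to infinity, along with order quantities $q_0, q_1, \ldots$, such that the inventory level $I(\cP_i,t) = \sum_{k : \tau_k \leq t} q_k - t$ is never negative. Each order costs $K_i$, and each unit in stock costs $2H_i$ per unit of time. The cost up to time $t$ and the long-run average cost are therefore
\[ C_i(\cP_i,[0,t)) ~=~ K_i \cdot |\{k : \tau_k < t\}| + 2H_i \int_0^t I(\cP_i,s) \, \mathrm{d}s \ , \qquad C_i(\cP_i) ~=~ \limsup_{t \to \infty} \frac{C_i(\cP_i,[0,t))}{t} \ . \]

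\paragraph{The warehouse constraint.} A joint policy $\cP = (\cP_1,\ldots,\cP_n)$ has cost $C(\cP) = \sum_{i} C_i(\cP_i)$ and peak space $V_{\max}(\cP) = \sup_{t \geq 0} \sum_{i} \gamma_i \cdot I(\cP_i,t)$. It is \emph{capacity-feasible} if $V_{\max}(\cP) \leq \cV$. The goal is to find a capacity-feasible policy of least cost, and $\opt$ denotes the infimum of these costs. This value is finite, since we may order each commodity $i$ once every $\cV/(n\gamma_i)$ time units.

\paragraph{Zero-inventory ordering.} The stock at time $t$ must last until the first order after $t$. Hence, among all policies with the same order times, the one with $q_k = \tau_{k+1} - \tau_k$ has the lowest inventory at every moment, and so the lowest cost and space. We consider only such policies from now on. We identify $\cP_i$ with its set of order times, so that
\begin{equation} \label{eqn:inventory}
I(\cP_i,t) ~=~ \min\{ s \in \cP_i : s > t \} - t \ .
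\end{equation}
An interval $[\tau_k,\tau_{k+1})$ is called a \emph{gap}. A gap of length $\Delta$ starts with $\Delta$ units in stock and costs $K_i + H_i \Delta^2$ in total.

\subsection{Known results and open questions} \label{subsec:known}

\paragraph{Hardness and constant-factor approximations.} When $n$ is part of the input, the problem is strongly NP-hard \citep{GallegoSS92}. Building on the work of \citet{Anily91}, \citet{GallegoQS96} obtained a $2$-approximation through policies that order each commodity at equal intervals. This factor stood until \citet{Segev26b} lowered it to $2 - \frac{17}{5000} + \eps$, in expectation, with a randomized algorithm.

\paragraph{The existing approximation scheme.} The closest work to ours is that of \citet{Segev26a}, whose main theorem gives a $(1+\eps)$-approximation in $O(|\cI|^{O(n)} \cdot 2^{O(n^6/\eps^5)})$ time. This theorem first appeared in \citet{Segev24}, and it serves as a subroutine in the sub-$2$-approximation above. Its proof has three stages. The first extracts from an optimal policy a cycle whose length and order counts are bounded. The second groups the commodities into frequency classes according to these counts, and aligns each class with a pair of grids. The third guesses the cycle length and the classes, and processes the classes by dynamic programming. That program remembers the preceding class exactly and all slower classes through a rounded bound on their space, so its errors must be tracked across the recursion.

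\paragraph{Motivating questions.} \citet[Sec.~4]{Segev26a} asks whether these ideas can be implemented more efficiently. We address this question together with a more basic one: how much of the above machinery does the theorem need?

\subsection{Main contributions} \label{subsec:contributions}

We prove the following statement from first principles.

\begin{theorem} \label{thm:main}
For any $\eps \in (0,1]$, a cyclic capacity-feasible policy of cost at most $(1+\eps) \cdot \opt$ can be computed deterministically in $|\cI|^{O(1)} \cdot (2n/\eps)^{O(n)}$ time. The policy is output as a table, from which the next order of any commodity after any given time is found with $O(|\cI| + \log(n/\eps))$ lookups.
\end{theorem}

This contains the main theorem of \citet{Segev26a} for every $\eps > 0$. Indeed, for $\eps \leq 1$ we have $(2n/\eps)^{O(n)} \leq 2^{O(n^2/\eps)}$. For $\eps > 1$, we run the algorithm with $\eps = 1$, which takes $|\cI|^{O(n)}$ time because $n \leq |\cI|$. In addition, for fixed $n$, the running time and the table size are now polynomial in both $|\cI|$ and $1/\eps$.

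\paragraph{What is new.} Two observations account for the simplification. First, a suitable grid for each commodity is determined by its own parameters. We can thus round an arbitrary policy directly, without first making it cyclic and without guessing anything about it. Second, when each inventory level is measured in steps of its own grid, the whole inventory vector takes only $(2n/\eps)^{O(n)}$ values. We can thus remember all commodities at once, fast and slow alike, and the dynamic program becomes exact.

\paragraph{What is borrowed.} Rounding orders up to a fine grid while forcing orders on a coarse one is the idea behind the Alignment Theorem of \citet{Segev26a}. We also follow that paper in using the quantity $\min\{\sqrt{K_i/H_i}, \cV/\gamma_i\}$, in storing a policy inside a dynamic programming table, and in removing a small overflow by rescaling time, a step that goes back to the $2$-approximations. Zero-inventory ordering is classical \citep{WagnerW58}, as are power-of-two time scales \citep{MaxwellM85, Roundy85}. Our recurrence is a variant of repeated squaring for shortest paths \citep[Sec.~25.1]{CormenLRS09}, and its table is a straight-line program in the sense of grammar-based compression \citep{Lohrey12}. No result from these works is assumed below.

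\section{Toward a Shortest-Path Formulation} \label{sec:rounding}

This section shows that little is lost by placing orders on fixed grids. Section~\ref{subsec:grid} defines the grids and states the Rounding Theorem, which is proved in Section~\ref{subsec:proof_rounding}.

\subsection{Grid policies and the Rounding Theorem} \label{subsec:grid}

\paragraph{Time scales.} By a power of two we mean a number $2^k$ with $k$ an integer, possibly negative. Of any two such numbers, the larger is an integer multiple of the smaller. Let $p$ be the smallest power of two with $p \geq 10n/\eps$. For each commodity $i$, let $T_i$ be the largest power of two that satisfies
\begin{equation} \label{eqn:scale}
H_i T_i^2 ~\leq~ K_i \qquad \text{and} \qquad \gamma_i T_i ~\leq~ \cV \ .
\end{equation}
We define the grid step of commodity $i$, the cycle length, and the permitted overflow factor by
\[ \delta_i ~=~ \frac{T_i}{p} \ , \qquad L ~=~ p \cdot \max_{i \in [n]} T_i \ , \qquad \alpha ~=~ 1 + \frac{2n}{p} \ . \]

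\paragraph{Counters and states.} Under a policy $\cP$, the \emph{counter} of commodity $i$ at time $t$ is the positive integer $x_i(t) = \lceil I(\cP_i,t)/\delta_i \rceil$. The set of \emph{states} is
\[ \cX ~=~ \Big\{ x \in [p^2]^n ~:~ \sum_{i \in [n]} \gamma_i \delta_i x_i \leq \alpha \cV \Big\} \ . \]
It contains the all-ones vector $\one$, since $\gamma_i \delta_i \leq \cV/p$ for every $i$. We call $\cP$ a \emph{grid policy} if:
\begin{enumerate}
    \item Each commodity $i$ is ordered only at multiples of $\delta_i$, and is ordered at every multiple of $L$.
    \item The counter vector $x(t) = (x_1(t),\ldots,x_n(t))$ belongs to $\cX$ for all $t \geq 0$.
\end{enumerate}

\begin{theorem}[Rounding] \label{thm:rounding}
For every capacity-feasible policy $\cP$, there is a grid policy $\hat{\cP}$ with $C(\hat{\cP}) \leq (1 + \frac{6}{p}) \cdot C(\cP)$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:rounding}} \label{subsec:proof_rounding}

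The rounding errors will be charged to the following lower bound.

\begin{claim} \label{clm:lower}
$C_i(\cP_i) \geq \frac{K_i}{2T_i}$ for every commodity $i$.
\end{claim}
\begin{proof}
It suffices to show that each gap, say of length $\Delta$, costs at least $\Delta \cdot \frac{K_i}{2T_i}$. If $\Delta \leq 2T_i$, the ordering cost $K_i$ is already this large. Otherwise, $\gamma_i \cdot 2T_i < \gamma_i \Delta \leq \cV$, because $\cP$ is capacity-feasible. The maximality of $T_i$ then forces $H_i (2T_i)^2 > K_i$, and the holding cost is $H_i \Delta^2 \geq \Delta \cdot 2H_i T_i \geq \Delta \cdot \frac{K_i}{2T_i}$.
\end{proof}

\paragraph{Construction.} We round every order time of commodity $i$ up to a multiple of $\delta_i$, and add an order at every multiple of $pT_i = p^2 \delta_i$:
\[ \hat{\cP}_i ~=~ \big\{ \delta_i \lceil s/\delta_i \rceil : s \in \cP_i \big\} ~\cup~ \{ 0, \, pT_i, \, 2pT_i, \ldots \} \ . \]
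Since $L$ is a multiple of $pT_i$, property~1 holds. For any time $t$, the first order of $\cP_i$ after $t$ is delayed by less than $\delta_i$, so it still comes after $t$. One of the added orders also falls in $(t, t + p^2\delta_i]$. Thus, by~\eqref{eqn:inventory},
\begin{equation} \label{eqn:rounded}
I(\hat{\cP}_i,t) ~\leq~ \min \big\{ I(\cP_i,t) + \delta_i, ~ p^2 \delta_i \big\} \ .
\end{equation}

\paragraph{Space.} By~\eqref{eqn:rounded}, the counters of $\hat{\cP}$ satisfy $x_i(t) \leq p^2$ and $\delta_i x_i(t) \leq I(\cP_i,t) + 2\delta_i$. Property~2 follows, since
\[ \sum_{i \in [n]} \gamma_i \delta_i x_i(t) ~\leq~ V_{\max}(\cP) + 2 \sum_{i \in [n]} \gamma_i \delta_i ~\leq~ \cV + \frac{2n\cV}{p} ~=~ \alpha \cV \ . \]

\paragraph{Cost.} No order is moved earlier, so $\hat{\cP}_i$ has at most $\lceil t/(pT_i) \rceil$ more orders than $\cP_i$ in $[0,t)$. By~\eqref{eqn:rounded}, its holding cost there is larger by at most $2H_i \delta_i t$. Dividing by $t$ and letting $t \to \infty$,
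\[ C_i(\hat{\cP}_i) ~\leq~ C_i(\cP_i) + \frac{K_i}{pT_i} + \frac{2H_i T_i}{p} ~\leq~ C_i(\cP_i) + \frac{3K_i}{pT_i} ~\leq~ \Big( 1 + \frac{6}{p} \Big) \cdot C_i(\cP_i) \ . \]
The second inequality uses~\eqref{eqn:scale}, and the third uses Claim~\ref{clm:lower}. Summing over $i$ completes the proof. \qed

\section{The Approximation Scheme} \label{sec:scheme}

We now optimize over grid policies exactly. Section~\ref{subsec:walks} expresses one cycle of such a policy as a walk through $\cX$. Section~\ref{subsec:recursion} finds the cheapest walk, and Section~\ref{subsec:analysis} derives Theorem~\ref{thm:main}.

\subsection{Policies as walks} \label{subsec:walks}

\paragraph{Transition costs.} Let $u = \min_{i} \delta_i$ be the finest grid step. For every multiple $t$ of $u$, the cost of moving from state $x$ to state $y$ at time $t$ is $c_t(x,y) = \sum_{i \in [n]} c_{t,i}(x_i,y_i)$, where
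\[ c_{t,i}(a,b) ~=~ \begin{cases}
0 & \text{if } \delta_i \nmid t \text{ and } b = a \quad \text{(wait)}, \\
0 & \text{if } \delta_i \mid t \text{ and } b = a - 1 \quad \text{(count down)}, \\
K_i + H_i (b\delta_i)^2 & \text{if } \delta_i \mid t \text{ and } a = 1 \quad \text{(order } b\delta_i \text{ units)}, \\
\infty & \text{otherwise.}
\end{cases} \]
Here, $\delta_i \mid t$ means that $t/\delta_i$ is an integer. A \emph{walk} is a sequence of states $z(-u), z(0), z(u), \ldots, z(L-u)$ that starts and ends at $\one$. Its \emph{weight} is the sum of $c_t(z(t-u),z(t))$ over $t = 0, u, \ldots, L-u$. Let $W^*$ be the minimum weight of a walk.

\begin{lemma} \label{lem:walks}
Walks and policies are related as follows:
\begin{enumerate}
    \item Every grid policy $\hat{\cP}$ satisfies $C(\hat{\cP}) \geq W^*/L$.
    \item Every walk of finite weight $W$ defines a cyclic policy with period $L$, cost $W/L$, and peak space at most $\alpha\cV$.
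\end{enumerate}
\end{lemma}
\begin{proof}
Call the intervals $[k\delta_i,(k+1)\delta_i)$ the \emph{cells} of commodity $i$. When this commodity is ordered only at multiples of $\delta_i$, its counter is the number of cells left until the next order, including the current cell. Consequently, along a gap of length $b\delta_i$, the counter takes the values $b, b-1, \ldots, 1$, each for one cell. These moves are permitted by $c_{t,i}$, which charges the exact cost of the gap at its start and nothing afterwards.

For item~1, let $x(\cdot)$ be the counter vector of $\hat{\cP}$, and set $x(-u) = \one$. All commodities are ordered at multiples of $L$. Hence $x(jL-u) = \one$ for every $j \geq 0$, and no gap crosses such a multiple. Also, $c_{t+L} = c_t$, since every $\delta_i$ divides $L$. It follows that $x(jL-u), x(jL), \ldots, x((j+1)L-u)$ is a walk whose weight is the cost of $\hat{\cP}$ on $[jL,(j+1)L)$. Therefore $\sum_i C_i(\hat{\cP}_i,[0,rL)) \geq rW^*$ for every integer $r \geq 1$. Now divide by $rL$ and let $r \to \infty$.

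For item~2, let $z$ be the given walk. Order commodity $i$ at those multiples $t \in [0,L)$ of $\delta_i$ for which $z_i(t-u) = 1$, and repeat with period $L$. Time $0$ is one of these times. Consider any one of them, $t$, and let $b = z_i(t)$. Since the weight is finite, $z_i$ must take the values $b, b-1, \ldots, 1$ on the $b$ cells starting at $t$. These cells fit in $[0,L)$, because $z_i(L-u) = 1$. The next order is thus at time $t + b\delta_i$, and $z_i$ agrees with the counter of our policy throughout this gap. Hence one cycle costs exactly $W$. Finally, each inventory level is at most $\delta_i$ times its counter, and the counter vector stays in $\cX$, so the peak space is at most $\alpha\cV$.
\end{proof}

\subsection{The dynamic program: Recursive equations} \label{subsec:recursion}

A walk may have exponentially many steps, but its transition costs repeat. For $\lambda \in \{u, 2u, 4u, \ldots, L\}$ and $x,y \in \cX$, define
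\[ F_\lambda(x,y) ~=~ \min \Big\{ \sum_{t = u, 2u, \ldots, \lambda-u} c_t(z(t-u),z(t)) ~:~ z(0) = x, ~ z(\lambda-u) = y \Big\} \ , \]
where the minimum is over sequences of states $z(0), z(u), \ldots, z(\lambda-u)$. In particular, $F_u(x,y)$ is $0$ if $x = y$ and $\infty$ otherwise. Accounting separately for the first step of a walk gives
\begin{equation} \label{eqn:top}
W^* ~=~ \min_{x \in \cX} \big\{ c_0(\one,x) + F_L(x,\one) \big\} \ .
\end{equation}

\begin{lemma}[Doubling] \label{lem:doubling}
For every $\lambda \in \{u, 2u, 4u, \ldots, L/2\}$ and $x,y \in \cX$,
\begin{equation} \label{eqn:doubling}
F_{2\lambda}(x,y) ~=~ \min_{v,w \in \cX} \big\{ F_\lambda(x,v) + c_\lambda(v,w) + F_\lambda(w,y) \big\} \ .
\end{equation}
\end{lemma}
\begin{proof}
We first check that $c_{\lambda+t} = c_t$ for $t = u, 2u, \ldots, \lambda-u$. If $\delta_i \leq \lambda$, then $\delta_i$ divides $\lambda$, so it divides both of $t$ and $\lambda+t$ or neither. If $\delta_i > \lambda$, then $\delta_i \geq 2\lambda$, so it divides neither. Now split a sequence $z(0), \ldots, z(2\lambda-u)$ between $v = z(\lambda-u)$ and $w = z(\lambda)$. For fixed $v$ and $w$, the two halves can be optimized independently, and we have just seen that both face the same transition costs.
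\end{proof}

\paragraph{The algorithm.} We compute $F_{2u}, F_{4u}, \ldots, F_L$ by~\eqref{eqn:doubling}, storing a minimizing pair $(v,w)$ for every finite entry. We then store a minimizer $x^*$ of~\eqref{eqn:top}. These choices specify a walk of weight $W^*$. We take the policy that Lemma~\ref{lem:walks}(2) associates with this walk, divide all of its order times by $\alpha$, and call the result $\cP^{\mathrm{DP}}$.

\subsection{Analysis: Proof of Theorem~\ref{thm:main}} \label{subsec:analysis}

\paragraph{Feasibility and cost.} By Theorem~\ref{thm:rounding} and Lemma~\ref{lem:walks}(1), every capacity-feasible policy $\cP$ satisfies $W^*/L \leq (1+\frac{6}{p}) \cdot C(\cP)$. Hence $W^*/L \leq (1+\frac{6}{p}) \cdot \opt$, and in particular $W^*$ is finite. Dividing all order times by $\alpha$ divides the peak space by $\alpha$, so $\cP^{\mathrm{DP}}$ is capacity-feasible by Lemma~\ref{lem:walks}(2). This operation shortens the period to $L/\alpha$ and makes no gap more expensive. Since $p \geq 10n/\eps$ and $\eps \leq 1$,
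\[ C(\cP^{\mathrm{DP}}) ~\leq~ \frac{\alpha W^*}{L} ~\leq~ \Big( 1 + \frac{2n}{p} \Big) \Big( 1 + \frac{6}{p} \Big) \cdot \opt ~\leq~ \Big( 1 + \frac{\eps}{5} \Big) \Big( 1 + \frac{3\eps}{5} \Big) \cdot \opt ~\leq~ (1+\eps) \cdot \opt \ . \]

\paragraph{Running time.} Each $T_i$ is within factor $2$ of $\min\{\sqrt{K_i/H_i}, \cV/\gamma_i\}$. Thus $|\log_2 T_i| = O(|\cI|)$, and $T_i$ can be found by repeated doubling or halving. The number of levels in the recurrence is $\ell = \log_2(L/u) = O(|\cI| + \log p)$, and each level takes $O(n|\cX|^4) = O(np^{8n})$ arithmetic operations. Every finite table entry is a sum of at most $n2^\ell$ numbers of the form $K_i + H_i(b\delta_i)^2$. These numbers have a common denominator with $O(|\cI| + \log p)$ bits, so all entries have $O(|\cI| + \log p)$ bits. As $p < 20n/\eps$, the total time is $|\cI|^{O(1)} \cdot (2n/\eps)^{O(n)}$.

\paragraph{Representation.} The output consists of $\alpha$, $L$, $\delta_1, \ldots, \delta_n$, the state $x^*$, and at most $\ell \cdot |\cX|^2$ stored pairs. To recover the counter vector at a time $t \in [0,L)$ before rescaling, start from the entry $F_L(x^*,\one)$. At an entry $F_{2\lambda}(x,y)$ with stored pair $(v,w)$, move to $F_\lambda(x,v)$ if $t < \lambda$. Otherwise, move to $F_\lambda(w,y)$ and subtract $\lambda$ from $t$. After $\ell$ lookups we reach an entry $F_u(z,z)$, and $z$ is the desired vector. For the original value of $t$, the next order of commodity $i$ is then at time $\delta_i \cdot (\lfloor t/\delta_i \rfloor + z_i)$. A query about $\cP^{\mathrm{DP}}$ reduces to this case by multiplying the query time by $\alpha$ and working modulo $L$. This completes the proof of Theorem~\ref{thm:main}. \qed

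\section{Concluding Remarks}

\paragraph{Several shared resources.} The proof extends to instances with several constraints of the form $\sum_i \gamma_{ij} \cdot I(\cP_i,t) \leq \cV_j$, such as limits on both space and invested capital. One requires $\gamma_{ij} T_i \leq \cV_j$ for every $j$ in~\eqref{eqn:scale}, and puts one inequality per resource in the definition of $\cX$. Each argument about space then applies to every resource separately, and there are still at most $p^{2n}$ states.

\paragraph{Many commodities.} For fixed $\eps$, our running time remains polynomial up to $n = O(\log|\cI| / \log\log|\cI|)$. Beyond this range, keeping one counter per commodity is too expensive. Whether the problem has a polynomial-time approximation scheme for arbitrary $n$ is, to our knowledge, still open.

\phantomsection
\end{document}
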